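\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\I}{\mathbf I}
\newcommand{\bt}{\mathbf t}
\newcommand{\E}{\mathrm E}
\newcommand{\cL}{\mathcal L}

\title{\bf Optimal Inspection Times for Gamma and Tweedie Degradation Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the planning of inspection times for Tweedie degradation processes with power index $p\ge2$, using the exact likelihood. The usual saddlepoint approximation makes all schedules with the same number of inspections and the same termination time equivalent. We show that the exact answer changes at the inverse Gaussian process, $p=3$. For every $2\le p<3$, one long interval together with minimal intervals is optimal, and periodic inspection is least efficient. This holds for the whole Fisher information matrix, under arbitrary random drifts and acceleration models. For every $p>3$, periodic inspection is optimal once the average interval is long enough. The main step is a new fourth-order differential inequality for positive stable densities, which we prove by a maximum principle. For the gamma process we prove more: at every sample size, the optimal schedule is at least as good as every adaptive inspection policy in every decision problem. Two examples illustrate the results.
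\end{abstract}

\section{Introduction}
Highly reliable products seldom fail during a test. Their lifetimes are therefore inferred from degradation tests (DTs) and accelerated degradation tests (ADTs), in which a quality characteristic is inspected repeatedly. The Tweedie family is a standard model for such data \citep{tseng2016}. Its members with power index $p\ge2$ have strictly increasing paths, and they include the gamma process ($p=2$) and the inverse Gaussian process ($p=3$). Every test plan has to say when the units are inspected. Table~\ref{tab:ref} summarizes how the closest studies treat this choice.

\begin{table}[ht]
\centering\small
\caption{Treatment of inspection times in related studies}\label{tab:ref}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Reference & process & random effects & stress & inspection times & method\\
\hline
\citet{tsai2012} & gamma & O & & periodic & numerical\\
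\citet{duan2019} & gamma & O & O & not optimized & analytical\\
\citet{tseng2016} & Tweedie & & O & not optimized & analytical\\
\citet{lee2020} & Tweedie & & O & periodic & semi-analytical\\
\citet{tung2025} & gamma & & & arbitrary & analytical\\
\hline
This study & Tweedie & O & O & arbitrary & analytical\\
\hline
\end{tabular}
\end{table}

Among these studies, only \citet{tung2025} optimize over arbitrary inspection times. For a gamma DT with fixed effects, they found that periodic inspection is the worst schedule, and that the best one makes all intervals but one as short as possible. Three issues remain. First, their proof rests on the convexity of $x^2\psi_1(x)$, where $\psi_1$ is the trigamma function \citep{alzer2004}. No such formula is available for a general Tweedie process. As they point out, most work on this family uses a saddlepoint approximation, which discards the very term that makes the schedule matter. Second, they leave random effects and ADTs open. Third, their comparison is asymptotic and covers only schedules fixed in advance.

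The contributions of this study are as follows.
\begin{enumerate}
\item For every $2<p<3$, the exact information about dispersion is a strictly convex function of the inspection interval (Theorem~\ref{thm:J}). This determines the best and the worst schedules for all optimality criteria at once, including random drifts and ADTs (Theorem~\ref{thm:design}).
\item The threshold $p=3$ is sharp. For every $p>3$ and long intervals, periodic inspection is the best schedule (Theorem~\ref{thm:reverse}).
\item For the gamma process, the data from the optimal schedule can reproduce the data from any adaptive policy, without knowledge of the parameters (Theorem~\ref{thm:blackwell}).
\end{enumerate}

The first contribution depends on a property of the positive stable law with index $a=(p-2)/(p-1)$. \citet{simon2011} proved that the logarithm of such a variable has a log-concave density exactly when $a\le1/2$, and \citet{bosch2016} strengthened this to hyperbolic complete monotonicity. We need a different strengthening, which appears to be new: for $a<1/2$, the negative second derivative of that log-density is strictly log-convex (Theorem~\ref{thm:stable}).

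Section 2 sets out the model and the criteria. Section 3 studies the information in one inspection interval, and Section 4 derives the optimal designs. Section 5 gives two examples, and Section 6 concludes. The longer proofs are in the supplementary material.

\section{Problem formulation}
\subsection{Model assumptions for Tweedie degradation tests}
Fix a known index $p\ge2$. A Tweedie process with drift $\mu>0$ and precision $\lambda>0$ has $Z(0)=0$, stationary independent increments, mean $\mu t$ and variance $\mu^pt/\lambda$ \citep{jorgensen1997}. Put $\nu=\lambda\mu^{2-p}$. The law of $Z(t)/(\mu t)$ depends only on the scaled time $\tau=\nu t$.

For $p=2$, $Z(t)$ is gamma distributed with shape $\lambda t$ and rate $\lambda/\mu$. For $p>2$, let
\[
a=\frac{p-2}{p-1},\qquad b=1-a=\frac1{p-1},\qquad F(z)=z^{-1/a}f(z^{-1/a}),
\]
where $f$ is the stable density with Laplace transform $e^{-s^a}$. Then $Z(t)$ has density
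\begin{equation}\label{eq:pdf}
x^{-1}F(Ctx^{-a})\,e^{r-\rho x},\qquad
C=\frac{(b\lambda)^b}{a},\quad \rho=b\lambda\mu^{1-p},\quad r=Ct\rho^a=\frac{\tau}{p-2}.
\end{equation}

The test has $n$ units. Unit $i$ is inspected $m_i$ times, with intervals $\bt_i=(\Delta t_{i1},\dots,\Delta t_{im_i})$ that sum to $T_i$. Each interval is at least a given $\Delta t>0$. Let $\bm\theta$ be the parameter vector. We make the following assumptions.
\begin{enumerate}
\item The precision $\lambda_i$ is a differentiable function of $\bm\theta$, which may depend on the stress applied to unit $i$.
\item The drifts $\mu_1,\dots,\mu_n$ have an arbitrary joint distribution, which may depend on $\bm\theta$ and on the stresses. It may be degenerate.
\item Given the drifts, the paths are independent Tweedie processes.
\item The terminal values $(Z_i(T_i))_{i\le n}$ form a regular model with finite Fisher information $\I_0$.
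\end{enumerate}
These assumptions cover fixed effects, the random effects of \citet{lawless2004}, and constant-stress ADTs with any number of stress variables.

Two schedules play a special role:
\[
\text{periodic: }(T/m,\dots,T/m),\qquad
\text{clustered: }(T-(m-1)\Delta t,\Delta t,\dots,\Delta t)\text{ in any order}.
\]
Every feasible schedule with the same $m$ and $T$ majorizes the first and is majorized by the second \citep{marshall2011}. We write $\bt\succ\bt'$ for majorization.

\subsection{Statistical inference and optimal criteria}
Let $J(\tau)$ be the Fisher information about $\log\lambda$ in one increment of scaled length $\tau$, with $\mu$ held fixed. As in any exponential dispersion model, the information matrix of that increment for $(\log\lambda,\log\mu)$ is $\mathrm{diag}(J(\tau),\tau)$. For $p=2$, $J(\tau)=\tau^2\psi_1(\tau)-\tau$. The saddlepoint approximation replaces $J$ by the constant $1/2$.

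Write $\zeta=(\bt_1,\dots,\bt_n)$, $\nu_i=\lambda_i\mu_i^{2-p}$ and $\mathbf v_i=\partial\log\lambda_i/\partial\bm\theta$. The information matrix of the test is
\begin{equation}\label{eq:fim}
\I(\zeta)=\I_0+\sum_{i=1}^n B_i(\bt_i)\,\mathbf v_i\mathbf v_i^{\mathrm T},\qquad
B_i(\bt_i)=\E\Big[\sum_{j=1}^{m_i}J(\nu_i\Delta t_{ij})-J(\nu_iT_i)\Big].
\end{equation}
To see this, note that the conditional law of a unit's increments, given their sum, does not involve $\mu_i$. For $p>2$ the factor $e^{r-\rho x}$ in \eqref{eq:pdf} cancels, and for $p=2$ the proportions are Dirichlet. The likelihood is therefore that of the terminal values times $n$ conditional densities, the $i$th of which depends on $\bm\theta$ only through $\lambda_i$. Given the terminal values, the conditional scores are centered and independent, so the informations add. The same factorization for one unit with known drift shows that, given $\mu_i$, the $i$th conditional score for $\log\lambda_i$ has second moment $\sum_jJ(\nu_i\Delta t_{ij})-J(\nu_iT_i)$. Averaging over $\mu_i$ gives \eqref{eq:fim}.

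The $D$-, $A$- and $V$-optimality criteria minimize $\det\I^{-1}$, $\mathrm{tr}\,\I^{-1}$ and $\mathbf h^{\mathrm T}\I^{-1}\mathbf h$, where $\mathbf h$ is the gradient of a lifetime quantile. We write $\I\succeq\I'$ when $\I-\I'$ is positive semidefinite. A design that is largest in this order for every $\bm\theta$ is optimal for all three criteria, and for their Bayesian and minimax versions. By \eqref{eq:fim}, the choice of inspection times depends only on the shape of $J$.

\section{Exact information in one inspection interval}
The following theorem is the main result.

\begin{theorem}\label{thm:J}
For every $p\ge2$,
\begin{equation}\label{eq:Jexp}
J(\tau)=\frac12+\frac{p(3-p)}{12\tau}+O(\tau^{-2}),\qquad\tau\to\infty.
\end{equation}
\begin{enumerate}
\item If $2\le p<3$, then $J$ is strictly convex and strictly decreasing on $(0,\infty)$, and $\frac12<J<\frac1{p-1}$.
\item If $p=3$, then $J\equiv\frac12$.
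\item If $p>3$, then $J<\frac12$ on $(0,\infty)$. There is a constant $\tau_p$ such that $J$ is strictly concave on $[\tau_p,\infty)$, and the tangent to $J$ at any $\tau\ge\tau_p$ lies strictly above $J$ at every other point of $(0,\infty)$.
\end{enumerate}
\end{theorem}

For $p=2$, strict convexity is Theorem 4.14 of \citet{alzer2004}, as used by \citet{tung2025}. The other claims then follow from $J(0+)=1$ and the expansion of $\psi_1$. For $p>2$, define
\[
\phi(y)=F(e^y),\qquad u=-(\log\phi)',\qquad N=u',\qquad H=b^2N-bu.
\]
Put $Y=\log(CtZ(t)^{-a})$. By \eqref{eq:pdf}, $Y$ has density
\begin{equation}\label{eq:pi}
\pi_r(y)=a^{-1}\phi(y)\exp\big(r-r^{1/a}e^{-y/a}\big).
\end{equation}
The first two derivatives of the log-likelihood in $\log\lambda$ are $-bu(Y)+r-\rho Z(t)$ and $-b^2N(Y)+r-\rho Z(t)$. Since $\E[\rho Z(t)]=ar$, the two information identities give
\begin{equation}\label{eq:EH}
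\int u\,\pi_r\,dy=r,\qquad \int H\,\pi_r\,dy=J\big((p-2)r\big).
\end{equation}
The convexity of $J$ will follow from \eqref{eq:EH} and the next theorem.

\begin{theorem}\label{thm:stable}
Let $0<a<1/2$. Then $N>0$ on $\mathbb R$, and $c=N'/N$ satisfies $c'>0$ and $1<c<1/b$.
\end{theorem}

The proof is in Section~\ref{sec:stable}.

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{thm:J}]
Let $2<p<3$, so that $0<a<1/2$. By Theorem~\ref{thm:stable}, $u$ is strictly increasing, and
\[
\frac{dH}{du}=b^2c-b
\]
is negative and strictly increasing. Thus $H$ is a strictly decreasing, strictly convex function of $u$. By Lemma~\ref{lem:facts}, its limits at the two ends are $b$ and $1/2$. Hence $1/2<J<b$.

We transfer convexity from $H$ to $J$ by the sign-change method of \citet{karlin1968}. Let $r_1<r_2<r_3$ with $r_2=\epsilon r_1+(1-\epsilon)r_3$, and put
\[
\varsigma=\epsilon\pi_{r_1}+(1-\epsilon)\pi_{r_3}-\pi_{r_2}.
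\]
By \eqref{eq:EH}, $\int\varsigma=\int u\varsigma=0$. By \eqref{eq:pi}, $\varsigma/\pi_{r_2}$ is a strictly convex function of $e^{-y/a}$, so $\{\varsigma<0\}$ is a nonempty interval. This interval is bounded. Otherwise $\varsigma$ would change sign at a single point $y_1$, and $\int(u-u(y_1))\varsigma$ could not vanish.

Let $l$ be the affine function of $u$ that agrees with $H$ at the two endpoints of the interval. Then $(H-l)\varsigma>0$ almost everywhere, so $\int H\varsigma>0$. This proves that $J$ is strictly convex. A bounded, strictly convex function on $(0,\infty)$ is strictly decreasing.

If $p=3$, then $F(z)=ze^{-z^2/4}/(2\sqrt\pi)$, and direct calculation gives $H\equiv1/2$.
\end{proof}

Part 3 and the expansion \eqref{eq:Jexp} are proved in Section~\ref{sec:large}.

\begin{remark}
The saddlepoint approximation understates the information about dispersion at every interval length when $2\le p<3$. It overstates this information at every interval length when $p>3$.
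\end{remark}

\section{Optimal designs}
Unless stated otherwise, we fix $n$, the stresses, and all $m_i$ and $T_i$. The results hold for every such choice. They therefore also apply under any cost constraint that depends only on these quantities.

\subsection{Optimal designs when $2\le p<3$}
Let $\zeta_{\rm cl}$ and $\zeta_{\rm per}$ be the designs in which every unit has the clustered and the periodic schedule, respectively.

\begin{theorem}\label{thm:design}
Let $2\le p<3$. If $\bt_i\succ\bt_i'$, then $B_i(\bt_i)\ge B_i(\bt_i')$, with equality only when the two schedules are permutations of each other. For every feasible design $\zeta$ and every $\bm\theta$,
\[
\I(\zeta_{\rm cl})\succeq\I(\zeta)\succeq\I(\zeta_{\rm per})\succeq\frac{p-1}{2}\,\I(\zeta_{\rm cl}).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:J}, $\sum_jJ(\nu\Delta t_j)$ is strictly Schur-convex for every $\nu>0$. Taking expectations in \eqref{eq:fim} gives the first claim and the first two matrix inequalities.

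For the last inequality, fix a unit and its drift. Put $x=J(\nu T/m)$ and $x'=x-J(\nu T)\ge0$. The bracket in \eqref{eq:fim} equals $(m-1)x+x'$ for the periodic schedule. Since $J$ decreases, the bracket is at most $(m-1)J(\nu\Delta t)+x'$ for the clustered schedule. Now use $x>\frac12>\frac{p-1}2J(\nu\Delta t)$, $\frac{p-1}2<1$ and $\I_0\succeq0$.
\end{proof}

The optimal schedule thus needs no planning values for the parameters, the random effects or the acceleration model. The last inequality limits the price of periodic inspection: it inflates no asymptotic variance by more than the factor $2/(p-1)$.

The same convexity determines how inspections should be shared among units.

\begin{corollary}\label{cor:alloc}
Let $2\le p<3$. Suppose that all units have the same $T$, the same function $\lambda_i$ and the same marginal law of the drift, and that only $\sum_im_i$ is fixed. Then $\I$ is maximized by clustered schedules in which all units, with at most one exception, have $m_i=1$ or $m_i=\lfloor T/\Delta t\rfloor$.
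\end{corollary}
\begin{proof}
The function $(m-1)J(\nu\Delta t)+J(\nu T-\nu(m-1)\Delta t)$ is strictly convex in $m$. Suppose that two units have counts strictly between the extremes. Moving one inspection from the smaller count to the larger then increases $\sum_iB_i$.
\end{proof}

\subsection{Optimal designs when $p\ge3$}
For $p=3$, \eqref{eq:fim} does not depend on the schedule, as is well known. For $p>3$ the conclusion of Theorem~\ref{thm:design} is reversed for long intervals.

\begin{theorem}\label{thm:reverse}
Let $p>3$.
\begin{enumerate}
\item If $\nu_iT_i/m_i\ge\tau_p$ almost surely for all $i$, then the periodic schedule is the unique maximizer of each $B_i$. Hence $\I(\zeta_{\rm per})\succeq\I(\zeta)$ for every feasible $\zeta$, however small $\Delta t$ is.
\item If $\nu_i\Delta t\ge\tau_p$ almost surely for all $i$, then also $\I(\zeta)\succeq\I(\zeta_{\rm cl})$.
\end{enumerate}
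\end{theorem}
\begin{proof}
For part 1, bound each $J(\nu_i\Delta t_{ij})$ by the tangent at $\nu_iT_i/m_i$ and sum over $j$. For part 2, use the concavity of $J$ on $[\tau_p,\infty)$.
\end{proof}

Consequently, among Tweedie processes with $p\ge2$, periodic inspection is least efficient in every configuration if and only if $p\le3$.

\subsection{Finite-sample and adaptive designs when $p=2$}
An \emph{adaptive policy} chooses which unit to inspect next, and when, from all data observed so far. It must inspect unit $i$ exactly $m_i$ times, keep the intervals at least $\Delta t$, and finish at $T_i$. One design is \emph{sufficient} for another if a randomized transformation of its data, not depending on the parameters, has the law of the other's data \citep{blackwell1953}. In that case every estimator, test or decision rule for the second design can be matched exactly under the first.

\begin{theorem}\label{thm:blackwell}
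Let $p=2$, and allow $(\lambda_i,\mu_i)_{i\le n}$ to have an arbitrary joint distribution. If $\bt_i\succ\bt_i'$ for all $i$, then $\zeta$ is sufficient for $\zeta'$. Moreover, $\zeta_{\rm cl}$ is sufficient for every adaptive policy.
\end{theorem}

The proof combines two known ideas: the comparison of exponential families through convolution \citep{ehm1983}, and the complete monotonicity of ratios of gamma functions \citep{karp2016}.

\begin{proof}
Consider one unit with fixed $(\lambda,\mu)$, and two schedules $\mathbf s\succ\mathbf s'$ of length $m$ and sum $T$. The data from $\mathbf s$ consist of $Z(T)$ and an independent Dirichlet vector $\mathbf P$ with parameters $\lambda s_j$. Put
\[
S=-\sum_js_j\log P_j,\qquad M(\lambda)=\frac{\prod_j\Gamma(\lambda s_j)}{\Gamma(\lambda T)},
\]
and define $\mathbf P^*,S^*,M^*$ in the same way for $\mathbf s'$. The density of $\mathbf P$ is $e^{-\lambda S}/M(\lambda)$ with respect to a fixed measure, so $\E e^{-vS}=M(\lambda+v)/M(\lambda)$. The integral formula for $\psi_1$ gives
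\[
\Big(\log\frac{M}{M^*}\Big)''(\lambda)=\int_0^\infty e^{-\lambda x}x\varkappa(x)\,dx,\qquad
\varkappa(x)=\sum_j\frac1{e^{x/s_j}-1}-\sum_j\frac1{e^{x/s_j'}-1}.
\]
The function $s\mapsto1/(e^{x/s}-1)$ is convex, because its derivative is $x^{-1}(w/\sinh w)^2$ with $w=x/(2s)$. Hence $\varkappa\ge0$. Also $\varkappa(x)=O(x)$ at zero, and $\varkappa$ decays exponentially. By Lemma~\ref{lem:laplace}, $M/M^*$ is the Laplace transform of a finite measure $\chi$.

Let $V$ be independent of $\mathbf P^*$, with law proportional to $e^{-\lambda v}\chi(dv)$. Comparing Laplace transforms shows that $S^*+V$ has the law of $S$. The joint density of $(\mathbf P^*,V)$ depends on $\lambda$ only through $S^*+V$. So the conditional law of $\mathbf P^*$ given $S^*+V$ is free of $\lambda$. Drawing from this conditional law at the observed $S$, and multiplying by $Z(T)$, produces data from $\mathbf s'$. The transformation involves neither $\lambda$ nor $\mu$, and it can be chosen measurably in $(\mathbf s,\mathbf s')$. Applying it to each unit proves the first claim, whatever the distribution of $(\lambda_i,\mu_i)_{i\le n}$.

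To simulate an adaptive policy, we keep a reserve of data for each unit. If the unit has $l$ inspections and time $T'$ remaining, its reserve has the law of the clustered schedule for $(l,T')$, conditionally on the parameters and on everything revealed so far. The initial reserves are the data from $\zeta_{\rm cl}$.

Suppose that the policy asks for an interval $s$ on a unit with $l\ge2$. The clustered schedule for $(l,T')$ majorizes the schedule consisting of $s$ followed by the clustered schedule for $(l-1,T'-s)$. Transform the reserve into data from the latter schedule, reveal the first increment, and keep the rest. By independence of the increments, the new reserve has the required conditional law. When $l=1$, reveal the reserve. By induction, the revealed sequence has the law of the policy's data.
\end{proof}

\begin{remark}
Theorem~\ref{thm:blackwell} allows random effects in the shape as well as in the rate. It shows that, for given $m_i$ and $T_i$, nothing is gained by adapting the inspection times of a gamma test to the data.
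\end{remark}

\section{Illustrative examples}
\begin{example}
For the LED test in Example 2 of \citet{tung2025}, $p=2$, $\lambda=0.028$, $n=12$, $T=250$ and $\Delta t=5$, with 60 inspections in total. Table~\ref{tab:led} gives the information about $\log\lambda$ under three designs. The information about $\log\mu$ is the same for all three. The first two designs have the same $m_i$, so Theorem~\ref{thm:blackwell} applies to them. The second remains at least as good as the first for these 12 units under any random effects and any loss function.

\begin{table}[ht]
\centering
\caption{Three allocations of 60 inspections in the LED test}\label{tab:led}
\begin{tabular}{|l|c|c|}
\hline
Design & Information & Relative efficiency\\
\hline
Periodic, $m_i=5$ & 36.6 & 0.74\\
Clustered, $m_i=5$ & 48.9 & 0.99\\
Corollary~\ref{cor:alloc}: $m_1=49$, all other $m_i=1$ & 49.1 & 1\\
\hline
\end{tabular}
\end{table}
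\end{example}

\begin{example}
Consider an ADT with Arrhenius acceleration and lognormal random drifts. If $p=5/2$, clustered inspection is optimal at every stress level, and the periodic design retains at least $75\%$ of its information. If $p=4$ and the drifts are fixed, periodic inspection is optimal in a sufficiently long test. In that case \eqref{eq:Jexp} shows that a unit carries information of about $m/2-\frac13\sum_j(\nu\Delta t_j)^{-1}$ when all its intervals are long. The saddlepoint approximation reports $m/2$ per unit for every schedule and for both values of $p$.
\end{example}

\section{Conclusions}
The inefficiency of periodic inspection is not peculiar to the gamma process, and it is not universal either. It holds for all $2\le p<3$, with arbitrary random drifts and acceleration. It disappears at $p=3$ and is reversed for long intervals when $p>3$. For the gamma process, the optimal schedule is optimal in finite samples and among adaptive policies.

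Several questions remain. For $p>3$, we have not proved that $J$ is concave on the whole half-line. We conjecture that it is, which would remove the conditions in Theorem~\ref{thm:reverse}. We have also treated $p$ and the time scale as known, and the measurements as exact. An unknown nonlinear time scale or measurement error would change the information matrix and require further analysis.

\appendix
\section{Supplementary material}
\subsection{Supporting lemmas for proofs}

\begin{lemma}[\citealp{wright1940,zolotarev1986}]\label{lem:facts}
The function $F$ is entire and positive on $(0,\infty)$. It satisfies $F(z)=az/\Gamma(b)+O(z^2)$ at zero, and
\[
\int_0^\infty z^{s-1}F(z)\,dz=\frac{a\,\Gamma(1+s)}{\Gamma(1+as)},\qquad s>0.
\]
Put $W=ba^{a/b}z^{1/b}$. As $z\to\infty$ in a sector around the positive axis, $F$ has a complete asymptotic expansion
\[
F(z)\sim\mathrm{const}\cdot W^{1/2}e^{-W}\Big(1+\frac kW+\cdots\Big),\qquad k=\frac{(2-a)(2a-1)}{24a},
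\]
in powers of $1/W$. This expansion may therefore be differentiated term by term.
\end{lemma}

The term $k/W$ is the usual saddlepoint correction $\rho_4/8-5\rho_3^2/24$ \citep{daniels1954}. Here the standardized cumulants are $\rho_3^2=(2-a)^2/(aW)$ and $\rho_4=(2-a)(3-a)/(aW)$.

With $z=e^y$, the lemma gives $u\to-1$, $N\to0$ and $H\to b$ as $y\to-\infty$. As $y\to\infty$, it gives
\begin{equation}\label{eq:asy}
\begin{aligned}
bu&=W-\tfrac12+k/W+O(W^{-2}), & b^2N&=W-k/W+O(W^{-2}),\\
bc&=1+2k/W^2+O(W^{-3}), & b^2c'&=-4k/W^2+O(W^{-3}),\\
H&=\tfrac12-2k/W+O(W^{-2}). &&
\end{aligned}
\end{equation}
In particular, $H$ is bounded.

\begin{lemma}\label{lem:eq}
Let $K(h)=e^{-h/a}(1-e^{-h/a})^{-1-a}$, and define
\[
(\cL\varphi)(y)=\Gamma(b)e^{-y}\{\varphi(y)-\varphi'(y)\}-\varphi(y)-\int_0^\infty\{\varphi(y)-\varphi(y+h)\}K(h)\,dh.
\]
Then $\cL\phi=0$. Moreover, $K(h)=\sum_{l\ge1}k_le^{-lh/a}$ with all $k_l>0$.
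\end{lemma}
\begin{proof}
Let $G(x,v)=F(vx^{-a})/v$ for $x>0$, and $G=0$ for $x\le0$. The density $x^{-1}F(vx^{-a})$ has Laplace transform $e^{-vs^a}$. Hence the Laplace transform of $G$ in $x$ is $as^{a-1}e^{-vs^a}$, and applying $-\partial_v$ multiplies it by $s^a$. Since $\Gamma(b)s^a=a\int_0^\infty(1-e^{-sw})w^{-1-a}dw$, we obtain
\[
-\Gamma(b)\,\partial_vG(x,v)=a\int_0^\infty\{G(x,v)-G(x-w,v)\}w^{-1-a}\,dw.
\]
Take $x=1$ and $v=e^y$, and multiply by $v$. The range $w>1$ contributes $\phi(y)$. On $w<1$, substitute $1-w=e^{-h/a}$. This gives $\cL\phi=0$. The last claim is the binomial series.
\end{proof}

\begin{lemma}\label{lem:Pi}
Let $0<a<1/2$, $b\le d\le1$, $\beta\le1$ and $\kappa=d/a$. Write $q=1+s$. Then
\[
\Pi(s)=s^{2-d}\,q^{(\beta+1)d-1}\,(q^\kappa-1)^{-1-a}
\]
is decreasing and convex on $(0,\infty)$.
\end{lemma}
\begin{proof}
We have $\kappa>1$, and $d\ge b$ is equivalent to $a\ge a_0:=1/(\kappa+1)$. Factor $\Pi$ as
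\[
\Pi=q^{-(1-\beta)d}\,\big\{(1-q^{-1})^{-\kappa}(1-q^{-\kappa})^{-1}\big\}^{a-a_0}\,\Pi_0,\qquad
\Pi_0=q^{\frac{\kappa-1}{\kappa+1}}\Big(\frac{q-1}{q^\kappa-1}\Big)^{\frac{\kappa+2}{\kappa+1}}.
\]
The first two factors are positive combinations of nonpositive powers of $q$. They are therefore nonincreasing and convex. Products of positive, nonincreasing, convex functions have the same properties, so it suffices to treat $\Pi_0$.

Put $x=\log q$. Then $\log\Pi_0=-Lx-A\eta(x)$, where
\[
L=\frac{\kappa(\kappa-1)}{2(\kappa+1)},\qquad A=\frac{\kappa+2}{\kappa+1},\qquad
\eta(x)=\log\frac{\sinh(\kappa x/2)}{\sinh(x/2)}.
\]
Since $w\coth w$ increases, $\eta'\ge0$. Thus $U=L+A\eta'\ge L>0$, and $\Pi_0$ decreases. Next, with $w=vx/2$,
\[
\eta''(x)=\frac1{4\sinh^2(x/2)}-\frac{\kappa^2}{4\sinh^2(\kappa x/2)}
=\int_1^\kappa\frac v2\,\frac{w\coth w-1}{\sinh^2w}\,dv\le\frac{\kappa^2-1}{12},
\]
because $w\coth w-1\le w^2/3$. Therefore
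\[
\frac{q^2}{\Pi_0}\frac{d^2\Pi_0}{dq^2}=U^2+U-A\eta''
\ge L^2+L-\frac{(\kappa+2)(\kappa-1)}{12}
=\frac{(\kappa-1)^2(2\kappa^2+\kappa+2)}{12(\kappa+1)^2}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:laplace}
Suppose that $R>0$ and $(\log R)''(s)=\int_0^\infty e^{-sx}x\varkappa(x)\,dx$ for $s>0$, where $\varkappa\ge0$ and $\int_0^\infty\varkappa(x)x^{-1}dx<\infty$. Then $R(s)=\int e^{-sx}\chi(dx)$ for a finite positive measure $\chi$ on $\mathbb R$. This measure is not a point mass unless $\varkappa=0$ almost everywhere.
\end{lemma}
\begin{proof}
Integrating twice gives $R(s)=\exp\{c_0+c_1s+\int_0^\infty e^{-sx}\varkappa(x)x^{-1}dx\}$. Up to a constant factor, this is the Laplace transform of a shifted compound Poisson law.
\end{proof}

\subsection{The proof of Theorem \ref{thm:stable}}\label{sec:stable}
We locate the last point at which the claim could fail, and compare $\phi$ there with a generalized gamma function. Following an integral equation to a first point of failure goes back, for shape properties of infinitely divisible laws, to \citet{yamazato1978}.

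\medskip\noindent\emph{Step 1: the last point of failure.}
Where $N>0$ and $c>0$, define $\beta=N/c-u$. Since $a<1/2$, we have $k<0$ and $b>1/2$. By \eqref{eq:asy}, $c\to1/b$ and $\beta\to1/(2b)$ as $y\to\infty$, and
\begin{equation}\label{eq:four}
N>0,\qquad c>1,\qquad \beta<1,\qquad c'>0
\end{equation}
for all large $y$. It suffices to prove \eqref{eq:four} on all of $\mathbb R$, since $c<1/b$ then follows.

Suppose instead that the largest interval $(y_0,\infty)$ on which \eqref{eq:four} holds has $y_0>-\infty$. On this interval $1<(\log N)'<1/b$, so $N(y_0)>0$. Write $c_0=c(y_0)$ and $\beta_0=\beta(y_0)$. Then $1\le c_0<1/b<2$ and $\beta_0\le1$. By the choice of $y_0$, at least one of the following holds:
\[
\text{(i) }\beta_0=1,\qquad\text{(ii) }c_0=1,\qquad\text{(iii) }c'(y_0)=0.
\]

\medskip\noindent\emph{Step 2: the comparison function.}
Put
\[
\xi(y)=c_0^{-2}N(y_0)e^{c_0(y-y_0)},\qquad\Phi(y)=\mathrm{const}\cdot e^{\beta_0y-\xi(y)},
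\]
with the constant chosen so that $\Phi(y_0)=\phi(y_0)$. Then $\Phi$ and $\phi$ have the same first three derivatives at $y_0$. In case (iii) they also have the same fourth derivative. Since $\log N$ is strictly convex on $(y_0,\infty)$, we have there
\[
(\log\Phi-\log\phi)''=N-c_0^2\xi>0.
\]
Hence $Q=\Phi-\phi$ is positive on $(y_0,\infty)$, and $Q(y_0+h)=O(h^4)$ as $h\to0$. By Lemma~\ref{lem:eq}, $\cL\Phi=\cL Q$.

Let $j\le2$, or $j\le3$ in case (iii). The local terms of $(\cL Q)^{(j)}(y_0)$ involve only derivatives of $Q$ of order at most $j+1$, so they vanish. Integrating by parts $j$ times gives
\[
(\cL\Phi)^{(j)}(y_0)=\int_0^\infty Q^{(j)}(y_0+h)K(h)\,dh
=\int_0^\infty Q(y_0+h)(-1)^jK^{(j)}(h)\,dh=\sum_{l\ge1}\gamma_l\Big(\frac la\Big)^j,
\]
where $\gamma_l=k_l\int_0^\infty Q(y_0+h)e^{-lh/a}dh>0$. The boundary terms are $O(h^{4-j-a})$ at zero, and they vanish at infinity because $Q$ and its derivatives decay rapidly. The series converges because the last integral does.

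Thus, up to the stated order, $\cL\Phi$ has the same derivatives at $y_0$ as $\sum_l\gamma_le^{l(y-y_0)/a}$, the latter taken from the left. Divide by $\Phi$ and expand $e^{\xi}$ in its power series. It follows that $\cL\Phi/\Phi$ has the same derivatives as a series of exponentials $e^{\omega y}$ with positive coefficients and exponents
\[
\omega=l/a-\beta_0+ic_0\ \ge\ 1/a-1\ >\ 1\qquad(l\ge1,\ i\ge0).
\]
Write $D=d/dy$. We conclude that
\begin{equation}\label{eq:max}
P(D)(\cL\Phi/\Phi)(y_0)>0
\end{equation}
for every monic polynomial $P$ whose roots are real and less than $1$, and whose degree is at most $2$, or at most $3$ in case (iii).

\medskip\noindent\emph{Step 3: direct computation.}
By the definition of $\cL$,
\begin{equation}\label{eq:res}
\frac{\cL\Phi}{\Phi}=\Gamma(b)e^{-y}(1-\beta_0+c_0\xi)-g,\qquad
g=1+\int_0^\infty\big\{1-e^{\beta_0h-\xi(e^{c_0h}-1)}\big\}K(h)\,dh.
\end{equation}
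Put $d=1/c_0\in(b,1]$, and let $\Pi$ be the function in Lemma~\ref{lem:Pi} with $\beta=\beta_0$. Differentiate $g$ and substitute $s=e^{c_0h}-1$. This gives
\[
Dg=\xi\int_0^\infty e^{-\xi s}s^{d-1}\Pi(s)\,ds=\xi^{1-d}R(\sigma),\qquad
R(\sigma)=\int_0^\infty e^{-x}x^{d-1}\Pi(\sigma x)\,dx,
\]
where $\sigma=1/\xi$. The integrals converge at zero because $\Pi(s)=O(s^{b-d})$. By Lemma~\ref{lem:Pi}, $R$ is positive, decreasing and convex. Now $\xi^{1-d}$ is a multiple of $e^{(c_0-1)y}$, and $D\sigma=-c_0\sigma$. Therefore $Dg>0$, and
\begin{align}
D(D+1-c_0)g&=-c_0\,\xi^{1-d}\sigma R'(\sigma)\ge0,\label{eq:g2}\\
D(D+1)(D+1-c_0)g&=c_0^2\,\xi^{1-d}\sigma^2R''(\sigma)\ge0.\label{eq:g3}
\end{align}

\medskip\noindent\emph{Step 4: contradiction.}
The first term of \eqref{eq:res} is a linear combination of $(1-\beta_0)e^{-y}$ and $e^{(c_0-1)y}$. In each case we choose $P$ to annihilate it.
\begin{itemize}
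\item In case (i), take $P(D)=D(D+1-c_0)$. Then $P(D)g\ge0$ by \eqref{eq:g2}.
\item In case (ii), take $P(D)=D(D+1)$. Then $P(D)g=D^2g+Dg>0$, by \eqref{eq:g2} with $c_0=1$.
\item In case (iii), take $P(D)=D(D+1)(D+1-c_0)$. Then $P(D)g\ge0$ by \eqref{eq:g3}.
\end{itemize}
In each case the roots of $P$ are less than $1$, and $P(D)(\cL\Phi/\Phi)=-P(D)g\le0$. This contradicts \eqref{eq:max}. Hence \eqref{eq:four} holds on $\mathbb R$.\qed

\subsection{The proof of (\ref{eq:Jexp}) and of part 3 of Theorem \ref{thm:J}}\label{sec:large}
\emph{The expansion.}
Let $p>2$. In \eqref{eq:EH}, change the variable to $v=Z(t)/(\mu t)$, so that $W=brv^{-a/b}$. Then
\[
J=\int_0^\infty(br)^{1/2}e^{-r\Lambda(v)}\,\Psi(brv^{-a/b})\,v^{-1-a/(2b)}\,dv,\qquad
\Lambda(v)=bv^{-a/b}+av-1,
\]
where $\Psi(W)=W^{-1/2}e^W\phi H$, regarded as a function of $W$. The function $\Lambda$ has a unique, nondegenerate minimum $\Lambda(1)=0$, and it tends to infinity at both ends. By Lemma~\ref{lem:facts}, each $(W\partial_W)^j\Psi$ is $O(1+W^{-1/2})$ and has a complete expansion in $1/W$.

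Applying $r\partial_r$ repeatedly produces sums of integrals of the same form, with extra factors $r\Lambda(v)$ and with $\Psi$ replaced by $(W\partial_W)^j\Psi$. By Laplace's method, $J$ and each $(r\partial_r)^jJ$ therefore have complete expansions in $1/r$. Hence the expansion of $J$ may be differentiated term by term. Its first terms follow from \eqref{eq:asy}:
\[
J=\frac12-\frac{2k}{br}+O(r^{-2}).
\]
Since $br=b^2\tau/a$, $p=(2-a)/b$ and $p-3=(2a-1)/b$, this is \eqref{eq:Jexp}.

\medskip\noindent\emph{The bound $J<1/2$.}
Let $p>3$, so that $a>b$. Put $\Xi(w)=w^{-1/2}F(w^b)$. Direct differentiation gives
\[
w^2(\log\Xi)''(w)=\tfrac12-H(b\log w).
\]
It therefore suffices to show that $\Xi$ is strictly log-convex. We use a factorization in the spirit of \citet{kanter1975}. A related representation is stated by \citet{fourati2013}.

By Lemma~\ref{lem:facts}, for $s>0$,
\[
\int_0^\infty w^{s-1/2}\,\Xi(w)\,dw=\frac ab\,\Gamma(s+\tfrac12)R(s),\qquad
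R(s)=\frac{\Gamma(1+s/b)}{\Gamma(1+as/b)\,\Gamma(s+\frac12)}.
\]
The integral formula for $\psi_1$ gives $(\log R)''(s)=\int_0^\infty e^{-sx}x\varkappa(x)\,dx$. With $v=b^2x/(2a)$,
\begin{align*}
\varkappa(x)&=\frac1{e^{bx}-1}-\frac1{e^{bx/a}-1}-\frac1{2\sinh(x/2)}\\
&=\frac12\left\{\frac{\sinh v}{\sinh(av/b)\sinh(v/b)}-\frac1{\sinh(av/b^2)}\right\}.
\end{align*}
We have $1<a/b<1/b<a/b^2$, and the outer pair has the same product as the inner pair. Since $\log\sinh e^x$ is strictly convex, it follows that $\varkappa>0$. Also $\varkappa(x)=O(x)$ at zero, and $\varkappa$ decays exponentially. Let $\chi$ be the measure given by Lemma~\ref{lem:laplace}. Uniqueness of Mellin transforms yields
\[
\Xi(w)=\frac ab\int e^{x/2}\exp(-we^x)\,\chi(dx).
\]
This is the Laplace transform of a nondegenerate positive measure, so it is strictly log-convex. Hence $H<1/2$ everywhere, and $J<1/2$.

\medskip\noindent\emph{The tangents.}
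By the differentiated form of \eqref{eq:Jexp}, there is a $\tau_1$ such that $J'>0$ and $J''<0$ on $[\tau_1,\infty)$. The density $\pi_r$ is continuous in $L^1$ for $r\ge0$, including at $r=0$, and $H$ is bounded and less than $1/2$. Hence $\sup_{\tau\le\tau_1}J(\tau)<1/2$.

The tangent at $\tau\ge\tau_1$ has positive slope, and its intercept $J(\tau)-\tau J'(\tau)$ tends to $1/2$ as $\tau\to\infty$. Choose $\tau_p\ge\tau_1$ so large that this intercept exceeds the supremum for all $\tau\ge\tau_p$. Such a tangent lies strictly above $J$ on $(0,\tau_1]$. By strict concavity, it also lies strictly above $J$ on $[\tau_1,\infty)$, except at the point of contact.\qed

\end{document}
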